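# Uniform continuity over locally compact quantum groups, directly from the multiplicative unitary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Runde proved that the uniformly continuous elements of a locally compact quantum group 𝔾 form operator systems lying between C₀(𝔾) and its multiplier algebra. We give a short proof from the defining formula of the multiplicative unitary and the pentagon equation. It uses neither the antipode nor any result on C\*-algebraic quantum groups. We also shorten the proof of Runde's application to invariant means and remove its co-amenability hypothesis.

## 1. Results and previous work

Let 𝔾 = (M, Γ) be a locally compact quantum group in the sense of Kustermans and Vaes [KV2], with left and right Haar weights φ and ψ. Put L¹ = M_\*. The two commuting actions of L¹ on M are

$$f\cdot x=(\mathrm{id}\otimes f)\Gamma(x),\qquad x\cdot f=(f\otimes \mathrm{id})\Gamma(x).$$

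Write [S] for the norm-closed linear span of S, and call S *total* if [S] is the whole space. Let H be the GNS space of φ, and let W be the multiplicative unitary. Define

$$\mathrm{RUC}=[L^1\cdot M],\qquad \mathrm{LUC}=[M\cdot L^1],\qquad \mathrm{UC}=\mathrm{LUC}\cap \mathrm{RUC},$$

$$A=C_0(\mathbb G)=[(\mathrm{id}\otimes\omega)(W):\omega\in B(H)_*].$$

The multiplier algebra of A is 𝓜(A) = {x ∈ M : xA ∪ Ax ⊂ A}.

The main theorem of [R] is the following. We use the numbering of the arXiv version.

**Theorem A** ([R, Theorem 2.3]). *For every 𝔾, the spaces LUC, RUC and UC are closed operator systems in M, and*

$$A\subset \mathrm{UC},\qquad \mathrm{LUC}\cup \mathrm{RUC}\subset\mathcal M(A).$$

Let E ⊂ M be an operator system with E·L¹ ⊂ E. A *left invariant mean* on E is a state m such that m(x·f) = f(1)m(x) for all x ∈ E and f ∈ L¹. The quantum group is *amenable* if M has such a mean. It is *co-amenable* if L¹ has a bounded approximate identity for the product f∗g = (f⊗g)Γ.

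**Theorem B.** *Let 𝔾 be arbitrary, and let E be any one of 𝓜(A), LUC, RUC, UC. Then 𝔾 is amenable if and only if E has a left invariant mean.*

### Previous work

The simplest proof of Theorem A that I know is Runde's. The recent paper [FKV] still quotes the result from [R] and [HNR]. Runde's proof rests on four ingredients:

1. the cancellation law [Γ(A)(1⊗A)] = A ⊗_min A;
2. the theorem that W is a multiplier of A ⊗_min K(H);
3. the unitary antipode, together with the fact that it preserves A;
4. a factorization lemma for functionals, proved by weak compactness and Cohen's theorem.

Items 1 and 2 carry the two inclusions. In [KV2, Proposition 1.6] they come from Woronowicz's theory of manageable multiplicative unitaries [Wo]. Manageability and item 3 in turn come from the polar decomposition of the antipode.

Runde proved Theorem B for co-amenable 𝔾 [R, Theorem 3.4], using an ultrafilter limit along a two-sided approximate identity of states. Zobeidi [Z] removed co-amenability for E = 𝓜(A), answering a question of Bédos and Tuset [BT]. For E = RUC, see also [CN, Theorem 4.5].

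### What is new

Our proof of Theorem A uses none of items 1–4. It does not even assume that A is a C\*-algebra. With N the left ideal of square-integrable elements, the argument is

$$A=[L^1\cdot N]\subset \mathrm{RUC},\qquad [(L^1\cdot x)A]=[L^1\cdot(xA)]\subset[L^1\cdot N]=A .$$

In other words, RUC multiplies A because N is a left ideal.

Our proof of Theorem B produces the mean by an explicit formula, with no limit. I have not found the cases E = LUC and E = UC without co-amenability in the literature.

The individual devices are familiar. Formula (5) below is the usual formula for slices of W\* [KV1], which generalizes the description of Fourier algebra elements as convolutions of L²-functions. Absorbing a unitary into a slice is a technique of Baaj and Skandalis [BS]. The products used in Step 3 occur in the proof of [KV2, Proposition 1.6].

## 2. What the proof uses

Let N = {c ∈ M : φ(c\*c) < ∞}, and define N_ψ in the same way from ψ. Both are weak\* dense left ideals of M. Let Λ: N → H be the GNS map and J the modular conjugation. Write ω_{ξ,η}(T) = ⟨Tξ, η⟩.

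From quantum group theory we use only the construction of W, which is needed even to state the theorem ([KV2, Theorem 1.2] and the remarks after it). Namely, N·L¹ ⊂ N, and W is a unitary in M ⊗̄ B(H) satisfying

$$(g\otimes\mathrm{id})(W^*)\Lambda(c)=\Lambda(c\cdot g)\qquad(c\in N,\ g\in L^1),\tag{1}$$

$$(\Gamma\otimes \mathrm{id})(W)=W_{12}^*W_{23}W_{12}=W_{13}W_{23}.\tag{2}$$

We also use a textbook identity, valid for every normal semifinite faithful weight [T, Chapters VI–VII]:

$$cJ\Lambda(b)=JbJ\Lambda(c)\qquad(b,c\in N).\tag{3}$$

Finally, the axioms are left–right symmetric. Flipping Γ gives a locally compact quantum group 𝔾^op, in which φ and ψ are interchanged, and so are the two actions of L¹.

## 3. Proof of Theorem A

We have f·1 = f(1)1 and $(f\cdot x)^*=\bar f\cdot x^*$, where $\bar f(y)=\overline{f(y^*)}$. The same holds for the right action. Hence RUC, LUC and UC are closed operator systems.

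**Step 1.** *We have A = A\*, and*

$$[L^1\cdot D]=A\quad\text{whenever } D\subset N\text{ and }\Lambda(D)\text{ is total in }H.\tag{4}$$

For b ∈ N and ζ ∈ H, put f = ω_{JΛ(b),ζ} ∈ L¹ and η = Jb\*Jζ. By (3), f(c) = ⟨Λ(c), η⟩ for all c ∈ N. So for g ∈ L¹, formula (1) gives

$$g(f\cdot c)=f(c\cdot g)=\langle (g\otimes\mathrm{id})(W^*)\Lambda(c),\eta\rangle .$$

That is,

$$f\cdot c=(\mathrm{id}\otimes\omega_{\Lambda(c),\eta})(W^*).\tag{5}$$

As b and ζ vary, the functionals f are total in L¹, because Λ(N) is dense in H. The vectors η are total in H, because N is weak\* dense in M. Taking closed spans in (5) therefore gives [L¹·D] = A\*. This applies to the self-adjoint set D = N\*N, so A\* is self-adjoint, and (4) follows.

**Step 2.** *For every x ∈ M,*

$$[L^1\cdot(xA)]=[(L^1\cdot x)A].\qquad\text{Moreover,}\quad [A\cdot L^1]=A.\tag{6}$$

By (2),

$$(\Gamma\otimes\mathrm{id})\big((x\otimes1)W\big)=\Gamma(x)_{12}W_{13}W_{23}.$$

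Slice both sides over legs 2 and 3. The factor W₂₃ does not change the set of slices, since Ω ↦ Ω( · W) is a bijection of the predual of M ⊗̄ B(H). So we may drop that factor.

The product functionals f⊗ω are total in this predual. With a = (id⊗ω)(W), they give f·(xa) on the left, and (f·x)a when applied to Γ(x)₁₂W₁₃. This proves the first identity.

For the second, take x = 1 and slice over legs 1 and 3, dropping W₁₃ for the same reason. The two sides give a·f and f(1)a.

**Step 3.** *We have C₀(𝔾^op) = A and A ⊂ [N].*

These facts are standard, but they also follow at once from Steps 1 and 2. Put B = C₀(𝔾^op) ⊂ M and D = N_ψ\*N. Then D ⊂ N, and Λ(D) = N_ψ\*Λ(N) is total. Symmetrically, D\* lies in N_ψ and has total image in the GNS space of ψ. Step 1 for 𝔾 and for 𝔾^op gives

$$A=[L^1\cdot D],\qquad B=B^*=[D^*\cdot L^1]^*=[D\cdot L^1].$$

The second identity in (6), for 𝔾 and for 𝔾^op, now gives

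$$A=[A\cdot L^1]=[L^1\cdot D\cdot L^1]=[L^1\cdot B]=B .$$

In particular, A = [D·L¹] ⊂ [N].

**Conclusion.** By (4), A = [L¹·N] ⊂ RUC. Let x ∈ M. Since N is a left ideal, Step 3 gives xA ⊂ [N]. By (6) and (4),

$$(L^1\cdot x)A\subset[L^1\cdot(xA)]\subset[L^1\cdot N]=A .$$

Hence zA ⊂ A for every z ∈ RUC. Taking adjoints gives Az ⊂ A. Thus A ⊂ RUC ⊂ 𝓜(A), which also shows that A is a C\*-algebra. The same statement for 𝔾^op reads A ⊂ LUC ⊂ 𝓜(A). ∎

## 4. Proof of Theorem B

We need the well-known ergodicity of the comultiplication [KV1], and include a proof.

**Lemma.** *If y ∈ M and Γ(y) = y⊗1, then y is a scalar.*

*Proof.* In Runde's co-amenable setting this is immediate. Let (e_i) be an approximate identity of L¹. If h(1) = 0, then h(y) = lim (e_i∗h)(y) = lim e_i(y)h(1) = 0. So y is a scalar.

In general, we use that left invariance, φ(z·f) = f(1)φ(z), holds for all positive z ∈ M and positive f ∈ L¹, whether or not φ(z) is finite [KV2, §3]. Choose a ≥ 0 with φ(a) = 1. For a normal state f, put f_y(z) = f(y\*zy). Then (y\*ay)·f = a·f_y, so

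$$\varphi(y^*ay)=\varphi(a\cdot f_y)=f(y^*y).$$

The left side does not depend on f, so y\*y is a scalar. The solutions of Γ(y) = y⊗1 thus form a C\*-algebra whose positive elements are all scalars. ∎

*Proof of Theorem B.* By Theorem A, each of the four spaces E is an operator system with UC ⊂ E ⊂ M and E·L¹ ⊂ E. Invariant means restrict to invariant means. It therefore suffices to pass from a left invariant mean m on UC to one on M.

Note that L¹·M·L¹ ⊂ UC. Fix a normal state g and define a state on M by

$$\tilde m(x)=m(g\cdot x\cdot g).$$

Given x ∈ M, define y ∈ M = (L¹)\* by f(y) = m(g·x·f). For f, h ∈ L¹, the invariance of m gives

$$(f\otimes h)\Gamma(y)=m\big((g\cdot x\cdot f)\cdot h\big)=f(y)h(1).$$

So Γ(y) = y⊗1. By the lemma y is a scalar, and its value is $g(y)=\tilde m(x)$. Therefore

$$\tilde m(x\cdot f)=(f*g)(y)=f(1)\,\tilde m(x).\qquad∎$$

## 5. The other two results announced in [R]

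The remaining results in Runde's abstract also have short direct proofs. They are not needed above, and no novelty is claimed for their statements.

Let WAP be the set of x ∈ M for which the map T_x: L¹ → M, f ↦ f·x, is weakly compact.

**Theorem C** ([R, Theorem 4.3]). *WAP is a closed operator system containing A. If 𝔾 is co-amenable, then WAP ⊂ UC.*

*Proof.* The weakly compact operators form a closed subspace, T₁ has rank one, and $T_{x^*}(f)=T_x(\bar f)^*$. So WAP is a closed operator system.

Let a = (id⊗ω_{ξ,η})(W) and λ(f) = (f⊗id)(W). By (2), f·a = (id⊗ω_{λ(f)ξ,η})(W). Thus T_a factors through the Hilbert space H and is weakly compact. Hence A ⊂ WAP.

For the last assertion we follow [R]. Let x ∈ WAP, and let (e_i) be a bounded approximate identity of L¹. The net e_i·x converges weak\* to x and lies in a weakly compact set. So it converges weakly, and x ∈ RUC. The map f ↦ x·f is the restriction of T_x\* to L¹, so it is also weakly compact. The same argument then gives x ∈ LUC. ∎

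**Theorem D** ([R, Theorem 5.3]). *Suppose that 𝔾 is co-amenable and that A has a bounded approximate identity in its centre. Then*

$$\mathrm{RUC}=\{x\in\mathcal M(A):\Gamma(x)\in\mathcal M(B(H)\otimes_{\min}A)\},$$

$$\mathrm{LUC}=\{x\in\mathcal M(A):\Gamma(x)\in\mathcal M(A\otimes_{\min}B(H))\}.$$

*In particular, both are C\*-algebras.*

The C\*-property is now known more generally. It holds for semi-regular 𝔾 [HNR], and for co-amenable 𝔾 whose counit does not vanish on the centre of A [FKV].

For this theorem only, we quote further standard facts:

- A″ = M, Γ(y) = W\*(1⊗y)W, and W ∈ 𝓜(A ⊗_min K(H)) [KV1, KV2].
- If 𝔾 is co-amenable, then A has a character ε with (id⊗ε)Γ = id [BT, Theorem 3.1 and its proof]. By strict continuity, ε(x·g) = g(x) for x ∈ 𝓜(A) and g ∈ L¹.

*Proof.* By symmetry it suffices to treat RUC. Put C = B(H) ⊗_min A. For b ∈ A and ξ ∈ H, let b⊗ξ denote the operator ζ ↦ bζ⊗ξ. The multiplier property of W gives W(b⊗ξ) ∈ [A⊗H].

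Let z = ω_{ξ,η}·x with x ∈ M. For a, b ∈ A, coassociativity gives

$$(1\otimes a^*)\Gamma(z)(1\otimes b)=\big(1\otimes W(a\otimes\eta)\big)^*\,\Gamma(x)_{13}\,\big(1\otimes W(b\otimes\xi)\big).$$

Replacing W(a⊗η) and W(b⊗ξ) by elementary tensors a′⊗η′ and b′⊗ξ′ turns the right side into (ω_{ξ′,η′}·x) ⊗ a′\*b′. So the left side lies in C.

Let a\* run through the central approximate identity, which commutes with M = A″. In the limit we get Γ(z)(1⊗b) ∈ C. This extends to all z ∈ RUC by linearity and continuity, and taking adjoints gives Γ(z) ∈ 𝓜(C). Also z ∈ 𝓜(A), by Theorem A.

Conversely, let x ∈ 𝓜(A) with Γ(x) ∈ 𝓜(C). Choose a ∈ A with ε(a) = 1, and put X = Γ(x)(1⊗a) ∈ C. Then (id⊗ε)(X) = x, and (id⊗f)(X) ∈ RUC for every f ∈ L¹.

If μ ∈ B(H)\* annihilates RUC, then (μ⊗id)(X) ∈ A is annihilated by L¹, so it is zero. Hence μ(x) = ε((μ⊗id)(X)) = 0. By the Hahn–Banach theorem, x ∈ RUC. ∎
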